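\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal Sobolev constants and eigenvalue bounds for the Bochner Laplacian on complex projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V\subset\CP^n$ be an irreducible projective variety of dimension $v$ and degree $d$, with arbitrary singularities, and let $E$ be a bundle of rank $m$ with a metric connection over its regular part. Extending work of Li and Tian, Bei proved a Sobolev embedding for the sections of $E$, a heat trace inequality, and a uniform lower bound for the eigenvalue $\lambda_{md}$ of Schr\"odinger operators with nonnegative potential. We prove the Sobolev inequality with both constants optimal. We also determine, up to factors depending only on $v$, the best lower bound for every eigenvalue in terms of $d$ and $m$. For $\lambda_{md}$ it is $\min\{m^{-1+1/v},\,1/\log(1+md)\}$.
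\end{abstract}

\tableofcontents

\section*{Introduction}

The regular part of a projective variety, with the Fubini--Study metric, is in general incomplete and has curvature unbounded from below. Li and Tian \cite{LT} found that its heat kernel is nevertheless dominated by that of a linear subspace of the same dimension; see also \cite{Yo}. Bei \cite{Bei} carried the consequences over to a bundle $E\to\reg(V)$ with an arbitrary metric connection $\nabla$. Let $V\subset\CP^n$ be irreducible of dimension $v$ and degree $d$, let $E$ have rank $m$, and let $P$ be the Friedrichs extension of $\nabla^t\circ\nabla+L$, where $L\ge0$ is a smooth symmetric endomorphism. (A potential bounded from below is reduced to this case by adding a constant.) Theorems 0.1--0.3 of \cite{Bei} include the following statements.
\begin{itemize}
\item[(i)] If $v>1$, then $W^{1,2}(\reg(V),E)$ embeds continuously in $L^{\frac{2v}{v-1}}(\reg(V),E)$.
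\item[(ii)] $\Tr e^{-tP}\le m\Tr e^{-t\Delta}<\infty$, where $\Delta$ is the scalar Laplacian.
\item[(iii)] The eigenvalues $\lambda_0\le\lambda_1\le\dots$ of $P$ satisfy $\lambda_{md}\ge\gamma(d,n,m)>0$.
\end{itemize}
The proof of (iii), modelled on \cite[Cor.~5.5]{LT}, gives a constant of order $(md)^{-1-1/n}$. Our aim is to find the best constants in (i), and to replace the spectral bounds that come from (ii), among them (iii), by bounds of optimal order.

We now describe the contents. The first section fixes the notation and lists the known results we need. The second section is about Kato's inequality for a family of sections. The third contains an isoperimetric inequality for currents in $\CP^n$ and an estimate for random projections. The fourth section deals with projective varieties. We normalize the holomorphic sectional curvature of $\CP^n$ to be $4$, write $|S^j|$ for the volume of the unit $j$-sphere, and put
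$$\Omega:=\operatorname{vol}(\CP^v)=\frac{\pi^v}{v!},\qquad K:=\big(v(v-1)\,|S^{2v}|^{1/v}\big)^{-1/2}\quad(v>1).$$
Thus $K$ is the best Sobolev constant of $\mathbb R^{2v}$. Our first result is the following.

\begin{teo}\label{A}
Let $v>1$. For all $V$, $E$, $\nabla$ as above and all $s\in W^{1,2}(\reg(V),E)$,
\begin{equation}\label{sob}
\|s\|_{L^{\frac{2v}{v-1}}}\le K\,\|\nabla s\|_{L^2}+\Omega^{-\frac1{2v}}\,\|s\|_{L^2}.
\end{equation}
For no choice of $V,E,\nabla$ can the first constant be lowered, even if the second is increased. For no fixed degree and rank can the second be lowered uniformly, even if the first is increased.
\end{teo}

We prove the stronger pair of inequalities
\begin{equation}\label{pair}
\|s\|^2_{L^{\frac{2v}{v-1}}}\le\min\Big\{K^2\|\nabla s\|^2_{L^2}+2\Omega^{-\frac1v}\|s\|^2_{L^2},\ \ 4K^2\|\nabla s\|^2_{L^2}+\Omega^{-\frac1v}\|s\|^2_{L^2}\Big\}
\end{equation}
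by adapting Almgren's variational method \cite{Al}. On a closed manifold the constant $K^2$ was reached by Hebey and Vaugon \cite{HV}, with a second constant depending on the manifold. An inequality like the first one in \eqref{pair} can also be derived from the recent sharp $L^2$ Michael--Simon inequality of Case and Mengesha \cite{CM}. The new point in Theorem \ref{A} is that the two constants are optimal simultaneously. We do not know whether the factors $2$ and $4$ in \eqref{pair} can be removed for every $V$.

Next consider $N(\lambda):=\Tr 1_{[0,\lambda]}(P)$. Combining (ii) with the theorem of Li and Tian and optimizing in $t$ gives $N(\lambda)\le md\,(1+C\lambda\log(1/\lambda))$ for small $\lambda$. We prove a much stronger trace inequality. Put
$$\eta_\alpha(x):=x^{\frac{\alpha}{\alpha-1}}\quad(\alpha>1),\qquad \eta_1(x):=e^{-1/x}.$$

\begin{teo}\label{B}
There is $C>0$, depending only on $v\ge1$, such that for all $V,E,\nabla,L$ as above and $0<\lambda\le1/C$,
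$$N(\lambda)\le md+2d\,\big\lfloor m\,\eta_v(C\lambda)\big\rfloor+md\,e^{-1/(C\lambda)}.$$
\end{teo}

This leads to the optimal form of (iii), for every eigenvalue. For positive integers $d,m,k$ let
$$\gamma_v(d,m,k):=\begin{cases}\min\Big\{\Big(\dfrac{k+d}{md}\Big)^{1-\frac1v},\ \dfrac1{\log(1+md/k)}\Big\}& k\le md,\\[3mm] (k/md)^{1/v}& k>md.\end{cases}$$

\begin{teo}\label{C}
There are $c,C>0$, depending only on $v\ge 1$, such that for all $d,m,k\ge1$
$$c\,\gamma_v(d,m,k)\le\inf\lambda_{md+k-1}\le C\,\gamma_v(d,m,k).$$
The infimum is over all $n$, all irreducible $V\subset\CP^n$ of dimension $v$ and degree $d$, all $(E,\nabla)$ of rank $m$ and all $L\ge0$. The upper bound holds already for smooth hypersurfaces and $L=0$. In particular the best lower bound for $\lambda_{md}$ has order
$$\min\big\{m^{-1+1/v},\ 1/\log(1+md)\big\}.$$
\end{teo}

The eigenvalues below $\lambda_{md}$ have infimum $0$, by Lemma \ref{union} applied to $d$ hyperplanes. To our knowledge Theorem \ref{C} is new even for the scalar Laplacian, where it says that the best constant in \cite[Cor.~5.5]{LT} has order $1/\log(1+d)$. Logarithmic rates are known in a different problem, for small eigenvalues as functions of the parameter of a fixed degeneration; see \cite{Cao}.

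To prove Theorem \ref{B} we show that a section of low energy can come close to the pointwise bound of Li and Tian only on certain weakly connected pieces of $V$, which we call sheets. Each sheet carries hardly more than $m$ such sections. Each also has volume at least $\Omega$, up to an exponentially small error. For this last fact we compare the Laplace equation with a complex Monge--Amp\`ere equation, an idea taken from Guo--Phong--Sturm \cite{GPS} and Guedj--T\^o \cite{GT}.

The fifth section gives a counterpart of (iii) for the other class of spaces studied in \cite{Bei}.

\begin{teo}\label{D}
Let $X$ be a compact smoothly Thom--Mather stratified pseudomanifold with an iterated edge metric $g$. Assume that $\dim X>2$ and that $\reg(X)$ is connected. There is $c=c(X,g)>0$ such that for every $(E,\nabla)$ of rank $m$ on $\reg(X)$, every $L\ge0$ and $1\le k\le m$,
$$\lambda_{m+k-1}\ge c\,(k/m)^{1-2/\dim X}.$$
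\end{teo}

\section{Background material}

The Fubini--Study form is $\omega=\ddb\log|z|$. The Hopf map $S^{2n+1}\to\CP^n$ is then a Riemannian submersion with fibres of length $2\pi$. Laplacians are nonnegative, so $\tr_\omega(\ddb f)=-\frac12\Delta f$. A function $u$ is $\omega$-psh if it is quasi-plurisubharmonic and $\omega+\ddb u\ge0$. We write
$$M:=\reg(V),\qquad \mu:=\dvol/\Omega=\omega^v/\pi^v,\qquad\text{so that }\mu(M)=d.$$
A real bundle can be complexified without changing its rank or spectrum. In Sections 1, 3 and 4, the letters $c,C$ denote positive constants depending only on $v$, which may change from line to line.

\begin{prop}\label{known}
\begin{enumerate}
\item $W^{1,2}(M,E)=W_0^{1,2}(M,E)$ {\rm\cite[Theorem 4.1]{Bei}}.
\item If $s\in W^{1,2}$, then $|s|\in W^{1,2}$ and $|\nabla|s||\le|\nabla s|$. If $s\in L^2$, then $|e^{-tP}s|\le e^{-t\Delta}|s|$. Both facts hold on any Riemannian manifold; see {\rm\cite[Section 2]{Bei}}.
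\item The kernel $p_t$ of $e^{-t\Delta}$ with respect to $\mu$ satisfies, by {\rm\cite{LT}},
\begin{equation}\label{LT}
p_t(x,y)\le\Tr e^{-t\Delta_{\CP^v}}\le1+Ct^{-v}\qquad(t>0).
\end{equation}
\end{enumerate}
\end{prop}

By the first point, $\mathcal D(\Delta)=\{f\in W^{1,2}:\Delta f\in L^2\}$ and $e^{-t\Delta}1=1$. A proper algebraic subset has zero capacity, so removing it from $M$ changes neither $W^{1,2}$ nor $W^{1,2}_0$. By the other two points, $P$ has discrete spectrum and bounded eigensections. We also need three classical theorems.

\begin{teo}[Almgren \cite{Al}; see also \cite{Sa}]\label{alm}
A nonzero compactly supported integral $j$-varifold $\Gamma$ in a Euclidean space, whose first variation satisfies $\|\delta\Gamma\|\le H\|\Gamma\|$, has mass at least $|S^j|(j/H)^j$.
\end{teo}

\begin{teo}[Aubin \cite{Au}, Yau \cite{Ya}]\label{yau}
Let $\omega'$ be a K\"ahler form on a compact complex $v$-fold, let $b>0$ and let $f$ be smooth. There is a smooth $u$ with $\omega'+\ddb u>0$ and $(\omega'+\ddb u)^v=e^{bu+f}\omega'^v$.
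\end{teo}

\begin{teo}[H\"ormander, Tian \cite{Ti}]\label{skoda}
There are $c,C>0$ such that $\int e^{c(\sup u-u)}\omega^v\le C$ for every $\omega$-psh function $u$ on $\CP^v$.
\end{teo}

\begin{rem}\label{smooth}
Let $V_0\subset\CP^{v+1}$ be a reduced hypersurface and let $U\Subset\reg(V_0)$. A generic small perturbation of its equation defines a smooth, hence irreducible, hypersurface of the same degree. By the implicit function theorem, this contains a copy of $U$ whose metric is as close as we wish to the original one.
\end{rem}

\section{Kato's inequality for families of sections}

Let $Y$ be a Riemannian manifold, $E\to Y$ a bundle of any rank with a metric connection, and $\F\subset W^{1,2}(Y,E)$ a subspace with $L^2$-orthonormal basis $s_1,\dots,s_N$. Let $S(y):\F\to E_y$ be the evaluation map. Then $|S|:=(S^*S)^{1/2}$ takes values in the fixed space $\operatorname{End}(\F)$, which we give the Hilbert--Schmidt norm. For a related comparison between matrix and scalar spectra on graphs, see \cite{AHRS}.

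\begin{lem}\label{kato}
We have $|S|\in W^{1,2}$ and $\big\|\nabla|S|\big\|_{L^2}^2\le2\sum_i\|\nabla s_i\|^2_{L^2}$.
\end{lem}

\begin{proof}
The Araki--Yamagami inequality \cite{AY} states that $\big\||S|-|S'|\big\|_{HS}\le\sqrt2\,\|S-S'\|_{HS}$. Hence, for smooth sections, $|S|$ is locally Lipschitz. At a point of differentiability, choose a unitary frame whose connection form vanishes there. This gives the inequality pointwise. The general case follows by approximation and weak lower semicontinuity.
\end{proof}

\begin{prop}\label{rank}
Let $Y$ be connected and of finite volume, with normalized volume measure $\nu$. Assume that $W^{1,2}(Y)=W^{1,2}_0(Y)$, and that the heat kernel with respect to $\nu$ satisfies $q_t\le C_0t^{-\alpha}$ for $t\le1$, where $\alpha\ge1$. There is $C$, depending only on $\alpha$, $C_0$ and the first positive eigenvalue $\tau_1$ of $Y$, with the following property. If $\|\nabla s\|^2\le\lambda\|s\|^2$ on $\F$, where $0<\lambda\le1/C$, and $S$ has rank at most $m$ on a set of measure at least $1/20$, then
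$$N-m\le N\,\eta_\alpha(C\lambda).$$
\end{prop}

\begin{proof}
We may assume $N>m$. Let $s\in\F$ have norm $1$, let $f=|s|$, and let $\bar f$ be its mean. Then $\|\nabla f\|^2\le\lambda$ and $\bar f\ge(1-\lambda/\tau_1)^{1/2}\ge3/4$. Expanding in eigenfunctions $e_j$, with eigenvalues $\tau_j$, gives
$$|e^{-t\Delta}f(y)-\bar f|^2\le\lambda\sum_{j\ge1}\frac{e^{-2t\tau_j}}{\tau_j}e_j(y)^2=\lambda\int_{2t}^\infty(q_r(y,y)-1)\,dr .$$
For $r\ge1$ the integrand is at most $C_0e^{-\tau_1(r-1)}$. So for $t\le1/2$ the integral is at most $C_1t^{1-\alpha}$ if $\alpha>1$, and at most $C_1\log(1/t)$ if $\alpha=1$. Take $t=(16C_1\lambda)^{1/(\alpha-1)}$ in the first case and $t=e^{-1/(16C_1\lambda)}$ in the second. Then $e^{-t\Delta}|s|\ge1/2$, and hence $e^{-t\Delta}|s|^2\ge1/4$, everywhere on $Y$.

If $S(y)$ has rank at most $m$, choose orthonormal $\sigma_1,\dots,\sigma_{N-m}$ in $\ker S(y)=\ker|S(y)|$. Then $\big\||S(y')|-|S(y)|\big\|^2_{HS}\ge\sum_i|\sigma_i(y')|^2$. Integrating, and using the spectral theorem and Lemma \ref{kato}, we obtain
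$$\frac{N-m}{80}\le\iint q_t(y,y')\big\||S(y')|-|S(y)|\big\|_{HS}^2\,d\nu\,d\nu=2\big\langle|S|,(1-e^{-t\Delta})|S|\big\rangle\le4tN\lambda .$$
The claim follows from the choice of $t$.
\end{proof}

\section{Some general results in projective space}

\subsection{An isoperimetric inequality for currents}

Let $v\ge2$ and $\ell:=2v-1$. Let $\kappa$ be the curvature of the round $2v$-sphere of volume $\Omega$. Thus
$$\kappa^v=|S^{2v}|/\Omega=2\prod_{j=1}^v\frac{2j}{2j-1}.$$
Since $(1+2/\ell)^v\le e^{4/3}<4\le\kappa^v\le\frac{16}3(\frac65)^{v-2}$, we have
\begin{equation}\label{kappa}
1+2/\ell\le\kappa\le5/2 .
\end{equation}

\begin{lem}\label{area}
A nonzero integral $\ell$-varifold $\Gamma$ in $\CP^n$ with $\|\delta\Gamma\|\le H\|\Gamma\|$ has mass at least
$$\mathcal A(H):=\max\Big\{|S^\ell|\Big(2\kappa+\frac{H^2}{\ell^2}\Big)^{-\ell/2},\ \ \frac{|S^{2v}|}{2\pi}\Big(1+\frac{H^2}{4v^2}\Big)^{-v}\Big\}.$$
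\end{lem}

\begin{proof}
The map $[z]\mapsto zz^*/\sqrt2$, $|z|=1$, embeds $\CP^n$ isometrically in the Hermitian matrices. Its second fundamental form takes the value $\sqrt2(ee^*-zz^*)$ on a unit horizontal vector $e$. Its trace over orthonormal vectors $e_1,\dots,e_\ell$ therefore has squared norm
$$2\Big(\ell^2+\ell+\sum_{i,j}\omega(e_i,e_j)^2\Big)\le2(\ell^2+2\ell)\le2\kappa\ell^2 .$$
So the Euclidean mean curvature of $\Gamma$ is at most $(H^2+2\kappa\ell^2)^{1/2}$, and Theorem \ref{alm} gives the first bound.

The preimage $\widetilde\Gamma$ of $\Gamma$ under the Hopf map is an integral $2v$-varifold whose mass is $2\pi$ times that of $\Gamma$. Its first variation along a vector field on the sphere is unchanged if the field is averaged over $S^1$. An invariant field projects to a field on $\CP^n$ of no greater length, and its flow covers the flow of the projection. Hence $\widetilde\Gamma$ has mean curvature at most $H$ in the sphere, and at most $(H^2+4v^2)^{1/2}$ in $\C^{n+1}$. Theorem \ref{alm} gives the second bound.
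\end{proof}

Let $I_b(x)$ be the boundary area of a cap of volume $x$ in the round $2v$-sphere of curvature $b$. We put $I_b(x)=0$ when $x$ exceeds the volume of that sphere. Where $I_b>0$, the derivative $I_b'$ is the mean curvature of the boundary, so
\begin{equation}\label{ode}
I_b=|S^\ell|\big(b+(I_b'/\ell)^2\big)^{-\ell/2}.
\end{equation}

\begin{prop}\label{iso}
Let $I$ be the $\Omega$-periodic function equal on $[0,\Omega]$ either to $I_{2\kappa}$ or to $\frac12I_\kappa$. Let $\phi=\omega^v/v!$. Then $\mathbf M(\partial Z)\ge I(Z(\phi))$ for every integral $2v$-current $Z$ in $\CP^n$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{barrier}
I\le\mathcal A(|I'|)\quad\text{wherever }I>0.
\end{equation}
For $I_{2\kappa}$ this follows from \eqref{ode}. For $\frac12I_\kappa$ write $(I_\kappa')^2=\ell^2\kappa y$ and $H=|I'|$. Then
$$I=\tfrac12|S^\ell|\kappa^{-\ell/2}(1+y)^{-\ell/2},\qquad H^2=\ell^2\kappa y/4 .$$
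If $y\ge4/3$, then $2\kappa+H^2/\ell^2\le\kappa(1+y)$, and the first term of $\mathcal A$ suffices. If $y\le4/3$, then $e^{\kappa y/4}\le1+y$, by \eqref{kappa}, convexity and $e^{5/6}<7/3$. Hence
$$(1+H^2/4v^2)^v\le e^{\ell\kappa y/8}\le(1+y)^{\ell/2}.$$
Moreover $|S^{2v+1}|=2\pi\Omega$, and $|S^{2v}|^2\ge|S^{\ell}||S^{2v+1}|$ by log-convexity of the Gamma function. So $|S^{2v}|/2\pi\ge|S^\ell|\kappa^{-v}\ge\frac12|S^\ell|\kappa^{-\ell/2}$, and the second term of $\mathcal A$ suffices.

Suppose now that $\mathbf M(\partial Z)-I(Z(\phi))$ has negative infimum. The periods of $\phi$ lie in $\Omega\mathbb Z$, so this functional depends only on $\partial Z$. Along a minimizing sequence $\mathbf M(\partial Z)$ is bounded. By the Federer--Fleming isoperimetric inequality in a compact manifold, we may choose the fillings $Z$ with bounded mass. The compactness theorem then gives a minimizer $Z$; see \cite[4.2.17 and 4.4.2]{Fe}.

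Put $x=Z(\phi)$. Then $I(x)>0$, so $x\notin\Omega\mathbb Z$ and $\partial Z\ne0$. Along the flow of a vector field $\xi$, the derivative of $Z(\phi)$ is $\partial Z(\iota_\xi\phi)$. By Wirtinger's inequality its modulus is at most $\int|\xi|\,d\|\partial Z\|$. By minimality, the varifold of $\partial Z$ satisfies the hypothesis of Lemma \ref{area} with $H=|I'(x)|$. Now \eqref{barrier} gives $\mathbf M(\partial Z)\ge I(x)$, a contradiction.
\end{proof}

\subsection{Random projections}

We denote a linear map and the induced map of projective spaces by the same letter. For any linear map $G$ we have
\begin{equation}\label{pull}
G^*\omega\le\frac{\|G\|^2|z|^2}{|Gz|^2}\,\omega\quad\text{at }[z].
\end{equation}
Let $G:\C^{n+1}\to\C^{v+1}$ have independent standard complex Gaussian entries, where $n\ge v\geq1$. Then we have Crofton's formula
\begin{equation}\label{crofton}
\mathbb E\,[G^*\omega^v]=\omega^v .
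\end{equation}
Indeed, the mean is finite by \eqref{pull}. It is unitarily invariant, hence a multiple of $\omega^v$, and integration over a linear $\CP^v$ shows that the multiple is $1$.

\begin{lem}\label{gauss}
Suppose that $U\subset\CP^n$ can be covered by $C_0r^{-2v}$ balls of radius $r$, for every $0<r\le1$. Then, with probability at least $1-C'\tau$, we have $|Gz|\ge\tau|z|$ for all $[z]\in U$. Here $\tau\in(0,1)$ and $C'$ depends only on $v$ and $C_0$.
\end{lem}

\begin{proof}
We use the standard chaining argument, with constants depending on $v$ and $C_0$. The unit vectors over $U$ have a $2^{-j}$-net $U_j$ of at most $C2^{(2v+1)j}$ unit vectors, which lie on at most $C2^{2vj}$ complex lines. Let $\theta=\frac{2v+1}{2v+2}$ and choose $J\ge0$ with $\tau\le2^{-J}<2\tau$. The image under $G$ of a unit vector is a standard Gaussian vector in $\C^{v+1}$. Consider two events.
\begin{itemize}
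\item $|G(z-z')|\le2^{-\theta j}$ whenever $j\ge J$, $z\in U_j$, $z'\in U_{j+1}$ and $|z-z'|\le2^{1-j}$. This fails with probability at most $\sum_{j\ge J}C2^{(4v+2)j}\exp(-c4^{(1-\theta)j})\le C2^{-J}$.
\item $|Gz|\ge4\cdot2^{-\theta J}$ for all $z\in U_J$. This fails with probability at most $C2^{2vJ}2^{-(2v+2)\theta J}=C2^{-J}$.
\end{itemize}
If both hold, every unit vector $z$ over $U$ satisfies $|Gz|\ge4\cdot2^{-\theta J}-\sum_{j\ge J}2^{-\theta j}\ge2^{-\theta J}\ge\tau$.
\end{proof}

If $\mathbb P(\ker G)$ misses $V$, as it does for generic $G$, then $G:V\to\CP^v$ is finite. There is then a hypersurface $\Sigma\subset\CP^v$, containing the image of the singular set, outside which $G$ is an unramified covering.

\section{Applications to complex projective varieties}

\subsection{The Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{A}]
Here norms are taken with respect to $\dvol$, and $q=2v/(v-1)$. By Proposition \ref{known} it suffices to prove \eqref{pair} for real $f\in C_c^\infty(M)$. Let $f^*$ be the decreasing rearrangement of $|f|$.

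Let $(b,\vartheta)$ be either $(2\kappa,1)$ or $(\kappa,\frac12)$. The sphere of curvature $b$ has volume $\Omega'=2^{-v}\Omega$ in the first case and $\Omega'=\Omega$ in the second. Let $F$ be the radial function on this sphere which equals $f^*(x)$ on the boundary of the cap of volume $x$. Put $a=\inf F$. For almost every $t>a$, the set $\{|f|>t\}$ is a smooth relatively compact domain of some volume $x\le\Omega'$. Since $\phi$ restricts to the volume form of $M$, Proposition \ref{iso} shows that its boundary has area at least $\vartheta I_b(x)$. The P\'olya--Szeg\H{o} argument therefore gives $\|\nabla F\|_2\le\vartheta^{-1}\|\nabla f\|_2$.

Aubin's inequality on the sphere \cite{Au} reads $\|F\|_q^2\le K^2\|\nabla F\|_2^2+\Omega'^{-1/v}\|F\|_2^2$. With $J_1=\int_0^{\Omega'}(f^*)^q$ it gives
$$J_1^{2/q}\le\vartheta^{-2}K^2\|\nabla f\|_2^2+\Omega'^{-1/v}\int_0^{\Omega'}(f^*)^2 .$$
Let $J_2=\int_{\Omega'}^\infty(f^*)^q$, which vanishes if $a=0$. If $a>0$, we use $J_1\ge a^q\Omega'$, $J_2\le a^{q-2}\int_{\Omega'}^\infty(f^*)^2$ and $q-2=q/v$ to get
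$$(J_1+J_2)^{2/q}\le J_1^{2/q}+J_1^{-1/v}J_2\le J_1^{2/q}+\Omega'^{-1/v}\int_{\Omega'}^\infty(f^*)^2 .$$
This proves \eqref{pair}. Put $x=K\|\nabla s\|_2$ and $y=\Omega^{-1/(2v)}\|s\|_2$. If $y\le2x$ then $x^2+2y^2\le(x+y)^2$, and otherwise $4x^2+y^2\le(x+y)^2$. This proves \eqref{sob}.

To see that $K$ is optimal, multiply a local unit section by compactly supported almost extremal functions of the Euclidean inequality, and concentrate them at a regular point. The $L^2$ term is negligible in the limit.

For the second constant, take the trivial connection and let $V_0$ be a union of $d$ distinct hyperplanes. There are functions in $C_c^\infty(\reg(V_0))$, with values in $[0,1]$, which tend in $W^{1,2}$ to the indicator function of one hyperplane. Transfer them to smooth hypersurfaces by Remark \ref{smooth}. Then $\|\nabla f\|_2\to0$ and $\|f\|_q/\|f\|_2\to\Omega^{-1/(2v)}$.
\end{proof}

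\subsection{Sheets}

From now on $v\ge1$, and integrals and norms on $M$ are taken with respect to $\mu$. Fix $\eps=10^{-4}$ and $\delta=10^{-2}$. By \eqref{LT} there is $t_0=t_0(v)\ge1$ with $p_t\le1+\eps$ for $t\ge t_0$. Let $T\ge t_0/\eps$ be a parameter, and put
$$R:=(1+T\Delta)^{-1}=\int_0^\infty e^{-r}e^{-rT\Delta}\,dr .$$
The operator $R$ is symmetric, preserves positivity and fixes constants. For bounded $f$ the function $Rf$ is continuous on $M$. Splitting the integral at $r=\eps$ gives
\begin{equation}\label{R}
\|Rf\|_\infty\le\eps\|f\|_\infty+(1+\eps)\|f\|_1 .
\end{equation}

\begin{defi}
For a measurable set $A\subset M$ put
$$h_A:=R1_A,\qquad\beta(A):=\int_{M\setminus A}h_A,\qquad U_A:=\{h_A>0.6\}.$$
We call $A$ a \emph{sheet} if $|\mu(A)-1|\le\delta$ and $\beta(A)\le\delta$.
\end{defi}

We have $0\le h_A\le1$, $|\Delta h_A|\le1/T$ and $\int h_A=\mu(A)$. In particular $\mu(U_A)<1.7$ for a sheet.

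\begin{lem}\label{overlap}
If $A,A'$ are sheets and $U_A\cap U_{A'}\ne\emptyset$, then $\|h_A-h_{A'}\|_\infty\le0.1$.
\end{lem}

\begin{proof}
Let $B=A\cap A'$ and $b=\mu(B)$. Since $h_A+h_{A'}\le1+h_B$, we have $h_B>0.2$ somewhere. So $b\ge0.19$ by \eqref{R}. Again by \eqref{R},
$$b\,(1-\eps-(1+\eps)b)\le b-\int_Bh_B=\beta(B)\le\beta(A)+\beta(A')\le0.02 .$$
Thus $b(1-b)\le0.021$, which forces $b\ge0.97$. Hence $\|1_A-1_{A'}\|_1\le0.08$, and \eqref{R} gives the claim.
\end{proof}

\begin{lem}\label{cover}
If $A$ is a sheet and $0<r\le1$, then $U_A$ can be covered by $Cr^{-2v}$ balls of $\CP^n$ of radius $r$.
\end{lem}

\begin{proof}
Let $x\in U_A$ and $\sigma=\sin^2\dist_{\CP^n}(x,\cdot)$. The Hessian of $\sigma$ is bounded by $2$ and $M$ is a minimal submanifold, so $|\Delta\sigma|\le4v$ on $M$. Hence $e^{-t\Delta}\sigma(x)\le4vt$. Take $t=r^2/(80v)$. Since $\sigma\ge r^2/2$ outside $B(x,r)$, the kernel $p_t(x,\cdot)$ has mass at most $0.1$ there. Also $e^{-t\Delta}h_A(x)\ge0.6-t/T\ge0.5$. By \eqref{LT},
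$$0.4\le Cr^{-2v}\int_{M\cap B(x,r)}h_A .$$
Since $\int h_A\le2$, an $r$-separated subset of $U_A$ has at most $Cr^{-2v}$ points.
\end{proof}

The first main property of a sheet is that it carries few sections of low energy.

\begin{prop}\label{modes}
Let $A$ be a sheet. Let $\F\subset W^{1,2}(M,E)$ be a finite-dimensional space of sections vanishing outside $U_A$, on which $\|\nabla s\|^2\le\Lambda\|s\|^2$, where $0<\Lambda\le c$. Then $\dim\F\le m+\lfloor m\,\eta_v(C\Lambda)\rfloor$.
\end{prop}

\begin{proof}
Write $U=U_A$. We first find a linear map $\Pi:\C^{n+1}\to\C^{v+1}$ such that $\mathbb P(\ker\Pi)$ misses $V$ and
\begin{equation}\label{Pi}
\|\Pi\|\le C,\qquad|\Pi z|\ge c|z|\ \text{ for }[z]\in U,\qquad\pi^{-v}\int_U\Pi^*\omega^v<1.9 .
\end{equation}
Fix $r=r(v)$ with $1.7(\cos r)^{-2v}\le1.8$, and cover $U$ as in Lemma \ref{cover}. Let $Q$ be the orthogonal projection onto a subspace of $\C^{n+1}$, of dimension between $v+1$ and $C$, containing the centres. On $U$ we have $|Qz|\ge|z|\cos r$. So $\pi^{-v}\int_UQ^*\omega^v\le1.8$ by \eqref{pull}. Also $Q$ is $C$-Lipschitz on $U$ for the ambient distances, so Lemma \ref{gauss} applies to $Q(U)$.

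Let $G$ be a Gaussian map from that subspace to $\C^{v+1}$. By \eqref{crofton} and Markov's inequality, $GQ$ satisfies the last condition in \eqref{Pi} with probability at least $1/19$. For suitable $c,C$, each of the other two holds with probability at least $0.99$. So some $GQ$ satisfies all three, and a generic small perturbation of it is the required $\Pi$.

On $Y=\CP^v\setminus\Sigma$ let $E'$ be the direct image of $E$, with fibre $\bigoplus_{\Pi(x)=y}E_x$ and the induced connection. A section $s\in\F$ defines a section $s'$ of $E'$. By \eqref{pull}, the eigenvalues $a_1,\dots,a_v$ of $\Pi^*\omega$ with respect to $\omega$ are at most $C$ on $U$. Changing from $\omega$ to $\Pi^*\omega$ multiplies the energy measure by at most $\max_i\prod_{j\ne i}a_j$. Hence $\|\nabla s'\|^2\le C\|\nabla s\|^2$.

Next, $\omega^v-\Pi^*\omega^v$ is the differential of the form
$$i\overline\partial\log\frac{|z|}{|\Pi z|}\wedge\sum_{j=0}^{v-1}\omega^j\wedge\Pi^*\omega^{v-1-j}.$$
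This form is smooth near $V$ and bounded by $C$ on $U$. Stokes' theorem applies because $W^{1,2}=W^{1,2}_0$, and it gives $\big|\|s'\|^2-\|s\|^2\big|\le C\|s\|\|\nabla s\|$. For small $\Lambda$ it follows that $s\mapsto s'$ is injective and $\|\nabla s'\|^2\le C\Lambda\|s'\|^2$.

By \eqref{Pi}, a fibre of $\Pi$ contains on average fewer than $1.9$ points of $U$. So it contains at most one on a set of measure at least $1/20$, and there the evaluation map has rank at most $m$. The heat kernel and spectrum of $Y$ are those of $\CP^v$. Proposition \ref{rank} gives $N-m\le N\eta_v(C\Lambda)$ for $N=\dim\F$. For small $\Lambda$ this implies $N\le2m$, and then $N-m\le m\,\eta_v(C\Lambda)$ with a larger $C$. Finally, $N-m$ is an integer.
\end{proof}

The second main property is a lower bound for the volume. It rests on the following approximation of $h_A$ from below.

\begin{lem}\label{MA}
Let $A$ be a sheet and $a=2\delta T$. There is a function $\varphi$ on $M$ such that $a\varphi$ is $\omega$-psh, $0\le\varphi\le h_A$ and $\sup\varphi>0.9$.
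\end{lem}

\begin{proof}
Take a projective resolution of $V$ which is an isomorphism over $M$, with a K\"ahler form $\omega'$. On it put $\omega_j=\omega+\omega'/j$, and choose smooth functions $0\le f_j\le1$ tending to $1_A$ almost everywhere. By Theorem \ref{yau} we can solve
\begin{equation}\label{ma}
(\omega_j+a\,\ddb\varphi_j)^v=e^{\delta(\varphi_j-f_j)}\omega_j^v .
\end{equation}
The maximum principle gives $0\le\varphi_j\le1$. The arithmetic--geometric mean inequality gives
$$v-\delta T\Delta_{\omega_j}\varphi_j\ge v\,e^{\delta(\varphi_j-f_j)/v}\ge v+\delta(\varphi_j-f_j),$$
that is, $\varphi_j+T\Delta_{\omega_j}\varphi_j\le f_j$. Multiplying by $\varphi_j$ and integrating shows that the $\omega_j$-Dirichlet integrals of the $\varphi_j$ are bounded.

By compactness of quasi-psh functions, a subsequence converges almost everywhere to a function $0\le\varphi\le1$ with $a\varphi$ $\omega$-psh. Since $\omega_j\to\omega$ smoothly on compact subsets of $M$, we have $\varphi\in W^{1,2}(M)=W_0^{1,2}(M)$ and $\varphi+T\Delta\varphi\le1_A$ weakly. Subtract the equation for $h_A$ and test with $(\varphi-h_A)_+$. This gives $\varphi\le h_A$ almost everywhere. The inequality then holds everywhere, because $\varphi$ is quasi-psh and $h_A$ is continuous.

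Integrating \eqref{ma} and passing to the limit gives $\int(e^{\delta(\varphi-1_A)}-1)=0$. Since $e^x-1\le x+x^2$ for $|x|\le1$,
$$\int(h_A-\varphi)=\int(1_A-\varphi)\le\delta\int(1_A-\varphi)^2\le\delta\int(1_A+\varphi)\le2\delta\mu(A).$$
Therefore $\int_A\varphi\ge\mu(A)-\beta(A)-2\delta\mu(A)>0.9\,\mu(A)$.
\end{proof}

\begin{prop}\label{volume}
Every sheet $A$ satisfies $\mu(\{h_A>0.7\})\ge1-Ce^{-cT}$.
\end{prop}

\begin{proof}
We may assume that $T$ is large. Take $a$ and $\varphi$ from Lemma \ref{MA}, a unit vector $z_0$ with $\varphi([z_0])>0.9$, and $\tau=e^{-a/20}$. Let $G:\C^{n+1}\to\C^{v+1}$ be Gaussian. By Lemmas \ref{gauss} and \ref{cover}, with probability at least $1-C\tau$ the space $\mathbb P(\ker G)$ misses $V$, $|Gz|\ge\tau|z|$ on $U_A$, and $|Gz_0|\le1/\tau$. For such $G$ define
$$\chi:=\max\Big\{a(\varphi-0.6)+\log\frac{\tau|z|}{|Gz|}-1,\ 0\Big\}\ \text{ on }U_A,\qquad\chi:=0\ \text{ on }M\setminus U_A .$$
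The logarithm is nonpositive, so $\chi$ is bounded and vanishes on the open set $\{h_A<0.6+1/a\}$. On $U_A$ it is the maximum of two $G^*\omega$-psh functions. Hence $\chi$ is $G^*\omega$-psh on $M$. Its essential supremum is at least $\chi([z_0])\ge0.2a-1$.

The function $\chi_*(y):=\max_{G(x)=y}\chi(x)$ is bounded and $\omega$-psh on $\CP^v\setminus\Sigma$. It therefore extends to an $\omega$-psh function on $\CP^v$, and $\sup\chi_*\ge0.2a-1$. By Theorem \ref{skoda}, $\chi_*>0.1a$ outside a set of measure $Ce^{-ca}$. If $\chi(x)>0.1a$, then $h_A(x)\ge\varphi(x)>0.7$. Thus $G$ maps $\{h_A>0.7\}$ onto all of $\CP^v$ except a set of measure $Ce^{-ca}$, and
$$\pi^{-v}\int_{\{h_A>0.7\}}G^*\omega^v\ge1-Ce^{-ca}.$$
Now take the expectation in $G$ and use \eqref{crofton}.
\end{proof}

\subsection{Eigenvalues of Schr\"odinger operators}

Let $\lambda>0$ be small and $T:=\eps/\lambda$. Let $\F$ be the span of the eigensections of $P$ with eigenvalue at most $\lambda$. Since $L\ge0$, we have $\|\nabla s\|^2\le\lambda\|s\|^2$ on $\F$.

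\begin{lem}\label{exist}
If $s\in\F$, $\|s\|=1$ and $|s(x)|^2\ge1-\eps$, then $h_A(x)\ge0.9$ for some sheet $A$.
\end{lem}

\begin{proof}
Write $s=e^{-tP/2}s'$ with $\|s'\|^2\le e^{t\lambda}$. Domination and the Cauchy--Schwarz inequality give $p_t(x,x)\ge(1-\eps)e^{-t\lambda}$ for all $t>0$. Let $f=p_{t_0}(x,\cdot)$, so that $0\le f\le1+\eps$ and $\int f=1$. Since $t_0\lambda\le\eps^2$ and $T\lambda=\eps$, the semigroup law gives
$$\int f^2\ge1-2\eps,\qquad Rf(x)\ge1-3\eps,\qquad\langle Rf,f\rangle\ge1-3\eps .$$
Put $A=\{f>1/2\}$, so that $\mu(A)\le2$. Pointwise we have $|f-(1+\eps)1_A|\le2f(1+\eps-f)$, and the right side has integral at most $6\eps$. So $\|f-1_A\|_1\le8\eps$. It follows that $|\mu(A)-1|\le8\eps$ and $\langle R1_A,1_A\rangle\ge1-20\eps$, whence $\beta(A)\le28\eps$. Thus $A$ is a sheet, and \eqref{R} gives $h_A(x)\ge1-13\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
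Let $\zeta=Ce^{-cT}$ be the error in Proposition \ref{volume}. We may assume $\zeta\le1/2$. Choose a maximal family of sheets $A_1,\dots,A_J$, possibly empty, such that the sets $U_{A_j}$ are pairwise disjoint. Put $D=\bigcup_j\{h_{A_j}>0.7\}$. Proposition \ref{volume} gives
$$J\le2d,\qquad\mu(M\setminus D)\le d-J(1-\zeta).$$
By Lemma \ref{exist}, maximality and Lemma \ref{overlap},
\begin{equation}\label{outside}
|s(x)|^2\le(1-\eps)\|s\|^2\qquad\text{for }s\in\F,\ x\notin D .
\end{equation}

We now localize to the sheets. Let $w_j=(h_{A_j}-0.6)_+$ and $s\in\F$. Testing $\Delta h_{A_j}\le1/T$ with $w_j|s|^2\in W^{1,2}$ gives
$$\int|\nabla w_j|^2|s|^2\le\frac1T\int w_j|s|^2+2\int w_j|s||\nabla w_j||\nabla s| .$$
Hence $\int|\nabla w_j|^2|s|^2\le\frac2T\int w_j|s|^2+4\int w_j^2|\nabla s|^2$. Since $w_j\le0.4$ and the sets $U_{A_j}$ are disjoint,
\begin{equation}\label{loc}
\sum_j\|\nabla(w_js)\|^2\le2\|\nabla s\|^2+\frac2T\|s\|^2\le\frac4T\|s\|^2 .
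\end{equation}

Let $\Lambda=400/(\eps T)$, a constant multiple of $\lambda$. By Proposition \ref{modes}, the Hermitian form $\Lambda\|w_js\|^2-\|\nabla(w_js)\|^2$ on $\F$ has at most $m':=m+\lfloor m\,\eta_v(C\lambda)\rfloor$ positive eigenvalues. So all these forms are nonpositive on a subspace $\F'\subset\F$ of codimension at most $Jm'$. By \eqref{loc},
$$\int_D|s|^2\le100\sum_j\|w_js\|^2\le\eps\|s\|^2\qquad\text{for }s\in\F'.$$

Let $(s_i)$ be an orthonormal basis of $\F'$. The evaluation map has rank at most $m$, so \eqref{outside} gives $\sum_i|s_i|^2\le(1-\eps)m$ outside $D$. Therefore
$$(1-\eps)\dim\F'\le\int_{M\setminus D}\sum_i|s_i|^2\le(1-\eps)\,m\,\big(d-J(1-\zeta)\big).$$
We conclude that
$$N(\lambda)\le Jm'+\dim\F'\le md+J(m'-m)+Jm\zeta\le md+2d(m'-m)+2md\,\zeta .$$
This is the claim, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{C}]
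Let $\lambda=\lambda_{md+k-1}$, so that $N(\lambda)\ge md+k$. Theorem \ref{B} implies $N(0)\le md$, so $\lambda>0$.

Let $k\le md$. Since $\gamma_v\le1/\log2$, we may assume that Theorem \ref{B} applies to $\lambda$. Then one of its last two terms is at least $k/2$. If $md\,e^{-1/(C\lambda)}\ge k/2$, then $\lambda\ge c/\log(1+md/k)$. Otherwise
$$m\,\eta_v(C\lambda)\ge\max\Big\{1,\frac k{4d}\Big\}\ge\frac{k+d}{5d}.$$
This gives $\lambda\ge c\,((k+d)/md)^{1-1/v}$ if $v>1$, and the logarithmic bound again if $v=1$.

The range $md<k<4md$ follows from the case $k=md$ by monotonicity. For $k\ge4md$, statement (ii) and \eqref{LT} give $md+k\le e\Tr e^{-P/\lambda}\le e\,md\,(1+C\lambda^v)$. Hence $\lambda^v\ge ck/md$.
\end{proof}

\subsection{Optimality of the eigenvalue bounds}

In this subsection $L=0$ and all bundles are smoothly trivial.

\begin{lem}\label{union}
Let $V_1,\dots,V_l\subset\CP^{v+1}$ be irreducible hypersurfaces whose degrees sum to $d$. Suppose that $\reg(V_i)$ carries a metric connection of rank $m$ with at least $N_i$ eigenvalues below $\lambda$. Then some smooth hypersurface of degree $d$ carries one with at least $\sum N_i$ eigenvalues below $\lambda$.
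\end{lem}

\begin{proof}
Move the $V_i$ by unitary maps so that they are distinct, and let $V_0$ be their union. Proper algebraic subsets have zero capacity. So there is a space of dimension $\sum N_i$ of smooth sections, compactly supported in $\reg(V_0)$, on which the Rayleigh quotient is below $\lambda$. Cut off the connection form outside a neighbourhood of the supports. Then transfer it and the sections by Remark \ref{smooth}, and apply the min-max principle.
\end{proof}

Put $\theta(x)=x^{-1+1/v}$ if $v>1$, and $\theta(x)=1/\log(1+x)$ if $v=1$.

\begin{prop}\label{exrank}
For every $m\ge1$ there is a metric connection of rank $m$ on $\CP^v$ with $\lambda_m\le C\theta(m)$.
\end{prop}

\begin{proof}
We may assume that $m$ is large. Cover $\CP^v$ by open balls $B_0,\dots,B_m$ of radius $Cm^{-1/(2v)}$. Each has capacity at most $C\theta(m)$. So there are functions $f_i$ vanishing on $B_i$, with $\|f_i\|=1$ and $\|\nabla f_i\|^2\le C\theta(m)$. Let $u=(u_0,\dots,u_m)$ be a partition of unity subordinate to the cover. Put $E_x=u(x)^\perp\subset\mathbb R^{m+1}$, with the projected connection. This bundle is trivial, because $u$ takes values in a simplex. For $a\in\mathbb R^{m+1}$, the map $s=(a_0f_0,\dots,a_mf_m)$ is a section of $E$. It satisfies $\|s\|=|a|$ and $\|\nabla s\|^2\le C\theta(m)|a|^2$.
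\end{proof}

\begin{prop}\label{exdeg}
For every $d\ge1$ there is an irreducible hypersurface of degree $d$ in $\CP^{v+1}$ whose scalar Laplacian satisfies $\lambda_d\le C/\log(1+d)$.
\end{prop}

\begin{proof}
We may assume that $N=d+1$ is large. Let $\rho=N^{-1/2}$, choose distinct points $a_1,\dots,a_N$ of $\rho(\mathbb Z+i\mathbb Z)$ in the unit square, and put $p(z)=\prod_j(z-a_j)$. The classical gradient map of $p$ (see \cite{DM}),
$$\Phi(z)=z-N\frac{p(z)}{p'(z)}=\frac{zp'-Np}{p'},$$
has degree $d$, because $p$ has simple roots. For $|w|\le\rho/2$ we have
$$\frac{p'}{Np}(a_j+w)=\frac1{Nw}+b_j(w),\qquad|b_j(w)|\le\frac1N\sum_{i\ne j}\frac2{|a_i-a_j|}\le C_1,$$
with an absolute constant $C_1\ge1$. Put $c_1=1/(4C_1)$. For $|w|\le c_1/N$ it follows that
$$|\Phi(a_j+w)-a_j+Nw|\le|w|+\tfrac13N|w|\le\tfrac12N|w| .$$
By Rouch\'e's theorem, the image of this disc contains the disc of radius $c_1/2$ about $a_j$.

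Let $f_j(a_j+w)$ equal $1$ for $|w|\le c_1/N$, vanish for $|w|\ge\rho/2$, and be affine in $\log|w|$ in between. These $d+1$ functions are positive on disjoint sets. Their Dirichlet integrals are at most $C/\log N$, and $\int f_j^2\,\Phi^*\omega\ge c$.

Choose a polynomial $p_1$ of degree at most $d$ such that $p_1/p'$ separates the $d$ points of a generic fibre of $\Phi$. For $t\ne0$, the map $z\mapsto[p':zp'-Np:tp_1]$ is then birational onto an irreducible plane curve $\mathcal C$ of degree $d$. As $t\to0$ its area form tends to $\Phi^*\omega$, while Dirichlet integrals are conformally invariant. This proves the case $v=1$.

For $v>1$, let $V\subset\CP^{v+1}$ be defined by the equation of $\mathcal C$. Its affine cone is $\widehat V=\widehat{\mathcal C}\times\C^{v-1}$. For a function $f$ on any $v$-dimensional projective variety, lifted to the affine cone, polar coordinates give
$$\frac{\int_{\widehat V}|\nabla f|^2e^{-|z|^2}}{\int_{\widehat V}f^2e^{-|z|^2}}=\frac1v\,\frac{\int_V|\nabla f|^2}{\int_Vf^2}.$$
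For a function pulled back from $\mathcal C$, the left side is unchanged by the factor $\C^{v-1}$. So pulling back the $f_j$ to $\reg(V)$ multiplies their Rayleigh quotients by $v$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}]
Denote the infimum by $\lambda_*$. If $k>md$, apply Lemma \ref{union} to $d$ hyperplanes with the trivial connection. With $j=\lceil k/md\rceil$ this gives $\lambda_*\le\lambda_j(\Delta_{\CP^v})\le Cj^{1/v}$, as required.

Let $k\le md$, and put
$$l=\lceil k/d\rceil,\qquad a=\lfloor m/l\rfloor,\qquad l'=\lceil k/m\rceil,\qquad b=\lfloor d/l'\rfloor .$$
On a hyperplane, take the direct sum of $l$ bundles from Proposition \ref{exrank}, with ranks at least $a$ summing to $m$. It has $m+l$ eigenvalues at most $C\theta(a)$. Lemma \ref{union} for $d$ copies gives $\lambda_*\le C\theta(a)$.

Next take $l'$ hypersurfaces from Proposition \ref{exdeg}, with degrees at least $b$ summing to $d$, and the trivial connection of rank $m$. Together they have $m(d+l')\ge md+k$ eigenvalues at most $C/\log(1+b)$. So $\lambda_*\le C/\log(1+b)$. Combining the two bounds,
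$$\lambda_*\le C\min\Big\{a^{-1+1/v},\ \frac1{\log(1+\max\{a,b\})}\Big\}.$$
Finally, $4a\ge\min\{m,md/k\}$ and $4b\ge\min\{d,md/k\}$. Hence $1/a\le4(k+d)/md$ and $16ab\ge md/k$. Since $a,b\ge1$, this gives $\lambda_*\le C\gamma_v(d,m,k)$.
\end{proof}

\section{An application to stratified pseudomanifolds}

We refer to \cite[Section 5]{Bei} for the definitions.

\begin{proof}[Proof of Theorem \ref{D}]
The manifold $Y=\reg(X)$ has finite volume. By \cite[Theorems 5.1 and 5.2, and the proof of Prop.~3.4]{Bei}, it satisfies the hypotheses of Proposition \ref{rank} with $\alpha=\frac12\dim X$, and $P$ has discrete spectrum. Let $\F$ be spanned by the first $m+k$ eigensections. Its evaluation map has rank at most $m$ everywhere. So every $\lambda>\lambda_{m+k-1}$ satisfies either $\lambda>1/C$ or
$$k\le(m+k)\,\eta_\alpha(C\lambda)\le2m\,(C\lambda)^{\frac{\alpha}{\alpha-1}},$$
with $C=C(X,g)$. In both cases $\lambda\ge c\,(k/m)^{1-1/\alpha}$.
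\end{proof}

\begin{rem}
The exponent cannot be improved. This is shown on $X=\CP^v$ by the direct sum of $k$ bundles from Proposition \ref{exrank}, of nearly equal ranks.
\end{rem}

\end{document}
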